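# A short proof that committing policies are near-optimal for Pandora's problem with nonobligatory inspection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyhaghi and Kleinberg proved that one of $n+1$ committing policies earns a $1-1/e$ fraction of the optimum in Pandora's problem with nonobligatory inspection. We prove this, with the better constant $2/3$, by adding two one-line inequalities. The idea is to hold the costliest box in reserve. A separate half-page argument gives the known sharp constant $4/5$, without the structure theorem for optimal policies used in earlier proofs. Both arguments are self-contained and allow arbitrary nonnegative distributions with finite means.

## 1. Introduction

### The problem

There are $n$ boxes. Box $j$ contains a prize $v_j\ge 0$ with finite mean $\mu_j$, and the prizes are independent with known distributions. Opening box $j$ costs $c_j\ge0$ and reveals $v_j$. A policy, possibly randomized, opens boxes adaptively and then selects at most one box, which may be open or closed. Let $I_j$ and $A_j$ indicate that box $j$ is opened and selected, respectively. Define

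$$u(\pi)=\mathbb E\sum_j (A_jv_j-I_jc_j),\qquad \mathrm{OPT}=\sup_\pi u(\pi).$$

Weitzman's *index* $\sigma_j$ [Wei79] is the least solution in $(-\infty,\infty]$ of $\mathbb E(v_j-\sigma_j)^+=c_j$.

For $1\le i\le n$, the policy $P^i$ keeps box $i$ closed, in reserve. Its *values in hand* are $\mu_i$ and the prizes it has seen. It opens the other boxes in nonincreasing order of index until its best value in hand is at least every remaining index. It then selects the box with that value. Ties, including in the stopping rule, may be broken either way.

The policy $P^0$ is defined in the same way, with "select nothing", worth $\mu_0=0$, as its reserve. This is Weitzman's policy. Put

$$\mathrm{ALG}=\max_{0\le i\le n}u(P^i),\qquad m=\max_j\mu_j .$$

The main theorem of Beyhaghi and Kleinberg [BK19] is

$$\mathrm{ALG}\ \ge\ (1-1/e)\,\mathrm{OPT}.$$

They also prove that the sharp constant for $n=2$ is $4/5$.

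### Previous results and proofs

The model was introduced independently several times, including in [GMS08] and [Dov18]. I know of three routes to the theorem.

1. **Submodular maximization.** [BK19] removes the costs using the accounting of Kleinberg, Waggoner and Weyl [KWW16]. It then reduces the problem to stochastic submodular maximization over a partition matroid and applies the adaptivity-gap theorem of Asadpour and Nazerzadeh [AN16].

2. **Structure of an optimal policy.** Guha, Munagala and Sarkar [GMS08, Theorem 5.3] had earlier obtained $4/5$ for every $n$ and finitely supported prizes. They first prove that some optimal policy has a unique *backup*, meaning that only one box is ever selected closed. Beyhaghi and Cai [BC23, Theorem 1.4] obtain $4/5$ for general distributions from a stronger, two-phase structure theorem. The constant $4/5$ is best possible.

3. **Correlation gap.** Chawla, Christou and Dang [CCD25] obtain $1-1/e$ in a much more general model. They solve an ex ante relaxation, derive a commitment for each box, and round using the correlation gap.

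The local methods of [SD24] and [CCHS26] give $4/3$ for cost minimization and $0.582$ for maximization, respectively, so they do not imply the theorem. Computing an optimal policy is NP-hard [FLL23], and there is a PTAS [FLL23, BC23]. See [BHL26] for a current account.

### What is new

Let $d_j=\min(c_j,\mu_j)$ be the *effective cost* of box $j$.

**Theorem 1.** *Let $\ell$ be a box of largest effective cost. Then*

$$2\,\mathrm{OPT}\ \le\ u(P^0)+u(P^\ell)+m .$$

*Consequently $\mathrm{ALG}\ge\frac23\mathrm{OPT}\ge(1-1/e)\,\mathrm{OPT}$.*

**Theorem 2.** *Let $\pi$ be any policy. Let $p_i$ be the probability that it selects box $i$ closed, and let $p_0=1-\sum_{i\ge1}p_i$. Then*

$$u(\pi)\ \le\ \sum_{i=0}^n p_i\,u(P^i)+\frac m4 .$$

*Consequently $\mathrm{ALG}\ge\frac45\mathrm{OPT}$.*

The resulting bounds on $\mathrm{ALG}/\mathrm{OPT}$ are known. The contribution is the two proofs and, to my knowledge, the two displayed inequalities in this form.

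Beyond the standard accounting lemma, which is proved in Section 2, Theorem 1 needs only two pointwise bounds and linearity of expectation. It uses no auxiliary optimization problem, rounding, correlation gap, induction, or property of optimal policies. It also names three sufficient policies in advance: $P^0$, $P^\ell$, and selecting the box of largest mean at once.

Sections 2 and 3 are the complete proof of the Beyhaghi–Kleinberg theorem. Section 4 is needed only for the sharp constant.

## 2. The standard accounting

This section follows [KWW16], as extended to closed boxes in [BK19]. Define the capped prizes

$$\kappa_j=\big(\min(v_j,\sigma_j)\big)^+\in[0,v_j],\qquad \kappa_0=0.$$

If $\sigma_j\ge0$, then $\mathbb E(v_j-\kappa_j)=c_j\le\mu_j$. If $\sigma_j<0$, then $\kappa_j=0$ and $c_j>\mu_j$. In both cases

$$\mu_j-\mathbb E\kappa_j=d_j. \tag{1}$$

For $0\le i\le n$, let

$$Z_i=\max\Big(\mu_i,\ \max_{j\ne i}\kappa_j\Big).$$

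Given a policy $\pi$, let $B$ be the box that it selects closed, with $B=0$ if there is none. Let

$$X=\begin{cases}\mu_j&\text{if $\pi$ selects box $j$ closed,}\\ \kappa_j&\text{if $\pi$ selects box $j$ after opening it,}\\ 0&\text{if $\pi$ selects nothing.}\end{cases}$$

For each box $j\ge1$,

$$\text{each of the events }\{I_j=1\}\text{ and }\{B=j\}\text{ is independent of }v_j. \tag{2}$$

To see this, follow $\pi$ until it decides to open box $j$ or stops. This part of the run does not see $v_j$, and it determines both events.

**Lemma.** *Every policy satisfies $u(\pi)\le\mathbb EX$. Moreover, $u(P^i)=\mathbb EZ_i$ for $0\le i\le n$. In particular, $m\le \mathrm{ALG}$.*

*Proof.* By (2), replacing the prize of a box selected closed by its mean does not change the expected utility. Hence

$$u(\pi)=\mathbb EX+\sum_j\Big(\mathbb E[I_jA_j(v_j-\kappa_j)]-c_j\,\mathbb EI_j\Big).$$

Each summand is at most $0$, because (1) and (2) give

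$$\mathbb E[I_jA_j(v_j-\kappa_j)]\ \le\ \mathbb E[I_j(v_j-\kappa_j)]\ =\ d_j\,\mathbb EI_j\ \le\ c_j\,\mathbb EI_j. \tag{3}$$

Now take $\pi=P^i$. When it opens box $j$, the index $\sigma_j$ is at least every value already in hand and every remaining index. In particular $\sigma_j\ge0$, so $d_j=c_j$. There are two cases.

- It finds some $v_j>\sigma_j$. Then it stops and selects $j$, and $X=\sigma_j=Z_i$.
- Every opened box has $v_j=\kappa_j$. Then $X$ is the best value in hand. By the stopping rule, $X\ge\sigma_j^+\ge\kappa_j$ for each unopened $j\neq i$. Again $X=Z_i$.

In both cases any opened box with $v_j>\kappa_j$ is selected. So (3) holds with equality, and $u(P^i)=\mathbb EZ_i\ge\mu_i$. ∎

## 3. Proof of Theorem 1

If every box is cheap, little is lost by opening a box before selecting it. If some box is costly, little is lost by promising never to open it. These two observations correspond to two pointwise bounds, valid for every policy $\pi$:

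$$X\le Z_0+(\mu_B-\kappa_B),\qquad\qquad X\le Z_\ell+\kappa_\ell+(m-\mu_\ell).$$

For the first bound, if $B=0$ then $X\le Z_0$, and otherwise $X=\mu_B$ and $\kappa_B\le Z_0$. For the second, the three terms on the right are nonnegative and $Z_\ell\ge\mu_\ell$. Their sum is therefore at least every $\kappa_j$ and at least $m$.

By (1) and (2), $\mathbb E(\mu_B-\kappa_B)=\sum_{j\ge1}\Pr[B=j]\,d_j\le d_\ell$. Taking expectations in the two bounds, and using (1) and the Lemma, gives

$$u(\pi)\le u(P^0)+d_\ell,\qquad\qquad u(\pi)\le u(P^\ell)+m-d_\ell .$$

Adding these,

$$2u(\pi)\ \le\ u(P^0)+u(P^\ell)+m\ \le\ 3\,\mathrm{ALG}.\qquad∎$$

*Credit.* Comparing the optimum with a few policies built around one box, including one that opens the backup before selecting it, goes back to [GMS08]. There the box is supplied by the structure theorem. Choosing the costliest box makes that theorem unnecessary.

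## 4. Proof of Theorem 2

Write $M=Z_0=\max_j\kappa_j$ and $D_i=(\kappa_i-\mu_i)^+$, so that $D_0=0$. We again use two pointwise bounds:

$$X\le\max(M,\mu_B)-D_B,\qquad\qquad Z_i\ge\max(M,\mu_i)-D_i\quad(0\le i\le n). \tag{4}$$

For the first, if $B=0$ it says $X\le M$, and otherwise $X+D_B=\max(\kappa_B,\mu_B)\le\max(M,\mu_B)$. For the second, $\max(M,\mu_i)=\max(Z_i,\kappa_i)\le Z_i+D_i$, since $Z_i\ge\mu_i$.

Let $B'$ have the same distribution as $B$ and be independent of the prizes. By the Lemma, $\mathbb EZ_{B'}=\sum_ip_i\,u(P^i)$. By (2),

$$\mathbb ED_B=\sum_i p_i\,\mathbb ED_i=\mathbb ED_{B'}.$$

Apply the second bound in (4) with $i=B'$ and subtract it from the first. The $D$ terms cancel in expectation, leaving

$$
\begin{aligned}
u(\pi)-\sum_ip_i\,u(P^i)&\le\mathbb E\max(M,\mu_B)-\mathbb E\max(M,\mu_{B'})\\
&=\int_0^\infty\Big(\Pr[M\le t]\Pr[\mu_B\le t]-\Pr[M\le t,\ \mu_B\le t]\Big)\,dt .
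\end{aligned}
$$

The equality is the formula $\mathbb EY=\int_0^\infty(1-\Pr[Y\le t])\,dt$ for $Y\ge0$, applied to both maxima.

The integrand vanishes for $t\ge m$. For every $t$, writing $q=\Pr[\mu_B\le t]$, it is at most

$$q\big(\Pr[M\le t]-\Pr[M\le t,\ \mu_B\le t]\big)=q\Pr[M\le t,\ \mu_B>t]\le q(1-q)\le\tfrac14 .$$

So the integral is at most $m/4$, which proves the stated inequality. Since $m\le\mathrm{ALG}$, it follows that $\mathrm{OPT}\le\frac54\mathrm{ALG}$. ∎

*Credit.* Drawing a nonadaptive choice from the distribution of an adaptive policy's choice is a standard device for adaptivity gaps [AN16, GNS17], and [BK19] uses it for two boxes. The new step is (4), which leaves only a covariance of two events to bound, however many backups $\pi$ uses.

## 5. Remarks

These remarks settle one convention and recover the other results of [BK19].

**Selecting nothing.** Our $P^0$ may select nothing, as the model of [BK19] allows. If Weitzman's policy is instead required to open at least one box, it differs from $P^0$, beyond tie-breaking, only when every $\sigma_j<0$. In that case $u(P^0)=0\le u(P^1)$. So $\mathrm{ALG}$ is attained by some $P^i$ with $i\ge1$, and the approximation guarantees are unaffected.

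**The best committing policy.** A committing policy fixes a set $S$, never opens a box in $S$, and never selects a box outside $S$ closed. Let $i$ have the largest mean in $S$, with $i=0$ if $S$ is empty. Then $X\le Z_i$, so by the Lemma the policy is no better than $P^i$. Thus $\mathrm{ALG}$ is the value of the best committing policy.

**Computation.** For finitely supported prizes, each $\sigma_j$ solves a piecewise linear equation. Also

$$u(P^i)=\mu_i+\int_{\mu_i}^\infty\Big(1-\prod_{j\ne i}\Pr[\kappa_j\le t]\Big)\,dt,$$

and the integrand is a step function with polynomially many steps. So the best $P^i$ can be found in polynomial time.

**Sharpness of $4/5$.** The following is a slight variant of Example 1 of [BK19]. Let $N\ge2$. Box 1 is free and contains $0$ or $1$ with equal probability. Box 2 costs $1/2$ and contains $N$ with probability $1/N$, and $0$ otherwise. Then $\sigma_1=1$ and $\sigma_2=N/2$, and the Lemma gives

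$$u(P^0)=u(P^1)=1-\frac1{2N},\qquad u(P^2)=1.$$

Consider the policy that first opens box 1. If $v_1=0$, it selects box 2 closed. Otherwise it opens box 2 and selects the better prize. Its utility is

$$\frac12\cdot1+\frac12\Big(\frac32-\frac1N\Big)=\frac54-\frac1{2N}.$$

Since $m=\mathrm{ALG}=1$, neither constant in Theorem 2 can be improved, even for two boxes.
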